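# Stability threshold of current-carrying states in hard-core bosons with long-range hopping beyond mean-field theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study hard-core bosons on a square lattice with hopping $\propto r^{-\alpha}$, $2<\alpha<4$, at the particle-hole symmetric point. Mean-field theory predicts that current-carrying states lose their stability at $\alpha=3$. We prove that this threshold survives in the full quantum model. For $\alpha<3$, the ground state with any small imprinted quasi-momentum is unstable against phase modulations and can be unwound with no energy barrier. For $\alpha>3$, the critical quasi-momentum against these modulations is at least $c(\alpha-3)$. On a sufficiently long torus of width $L$, the barrier is then at least $cL^{4-\alpha}$, and the winding number survives the exact time evolution up to times $\exp(cL^{3-\alpha/2})$. At $\alpha=3$ the barrier is $O(\sqrt{L\ln L})$, while the energy of the current is of order $L$.

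## I. INTRODUCTION

A supercurrent is an excited state, and it persists because an energy barrier prevents the condensate phase from unwinding [1]. For bosons in optical lattices, the instabilities that remove this protection have been analyzed in detail [2,3] and observed [4].

Rydberg-atom arrays [5] and trapped ions [6] realize hard-core bosons whose hopping decays as $r^{-\alpha}$, which changes the low-energy spectrum qualitatively [7]. Yabuuchi and Danshita [8] recently studied currents in this system on the square lattice. Within mean-field theory they found that the critical quasi-momentum vanishes for $\alpha\le3$, and they reported the scaling $\Delta^{1+\Delta}$ for small $\Delta=\alpha-3>0$. They expected the threshold to survive quantum fluctuations, but left this open. Related work beyond mean field includes Monte Carlo calculations of the stiffness of the long-range chain [9] and a proof of metastable winding in the classical $XY$ chain [10]. Quantum bottleneck methods [11–13] give long lifetimes for perturbations of commuting Hamiltonians, and Ref. [13] lists superfluids as an open direction.

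In this work we treat the spin-1/2 model itself, with no small parameter in the Hamiltonian. The current-carrying state is the exact ground state with an imprinted phase gradient $K$, which is the preparation proposed in Ref. [8]. We prove four statements.

1. Its energy per site is $n_0a_\alpha|K|^{\alpha-2}+O(K^2)$, where $n_0$ is the exact condensate density and $a_\alpha$ is explicit.
2. The critical quasi-momentum against phase modulations is zero for $\alpha<3$ and at least $c\Delta$ for $\alpha>3$.
3. The barrier against unwinding is zero for $\alpha<3$ and small $K$, and is $O(\sqrt{L\ln L})$ for $\alpha=3$ and fixed winding. For $\alpha>3$ it is at least $cL^{4-\alpha}$ on a long torus.
4. In the last case, the winding number is conserved with high probability up to times $\exp(cL^{3-\alpha/2})$.

The proofs build on reflection positivity [14,15] and on the sum rule of Kennedy, Lieb, and Shastry [16]; see Ref. [17] for a review. The unwinding path uses Möbius maps, which are familiar from half-harmonic maps [18]. It is suggested by the fact that maps to the circle with fewer than half a derivative have no degree [19].

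Section II defines the model. Section III derives an infrared bound that applies to excited states. Section IV proves statements 1–4, and Sec. V summarizes them and their limits.

## II. MODEL

We take a torus of $L_x\times L$ sites with $L_x=RL$, where $R$ and $L$ are even, and write $V=RL^2$. The Hamiltonian is

$$H=-\sum_{j,l}J_{jl}\,(S^x_jS^x_l+S^y_jS^y_l),\qquad J_{jl}=\sum_{r\equiv r_j-r_l,\ r\ne0}|r|^{-\alpha},\tag{1}$$

where the second sum runs over periodic images in $\mathbb Z^2$. With $b_j=S_j^-$, this is, up to a constant, the model of Ref. [8] at zero chemical potential. We set $\hbar=1$, $\sigma=\alpha-2\in(0,2)$, and $\mathcal H=H-E_0$, where $E_0$ is the ground-state energy.

The constants $c,C>0$ depend only on $\alpha$, uniformly on compact subintervals of $(2,4)$. The aspect ratio $R$ is fixed, $L$ is larger than some $L_0(\alpha,R)$, and $o(1)$ refers to $L\to\infty$. Momenta belong to the dual torus, and $|k|$ is measured in the first Brillouin zone.

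Because of the periodic images, the dispersion is that of the infinite lattice. Ewald summation gives

$$\varepsilon(k)=\sum_{r\ne0}\frac{1-\cos k\cdot r}{|r|^\alpha}=a_\alpha|k|^\sigma+\varepsilon_{\rm reg}(k),\qquad a_\alpha=\frac{\pi|\Gamma(-\sigma/2)|}{2^\sigma\Gamma(\alpha/2)}.\tag{2}$$

Here $\varepsilon_{\rm reg}$ is even, smooth on the closed Brillouin zone, and zero at the origin. In particular $c|k|^\sigma\le\varepsilon(k)\le C|k|^\sigma$. The second difference

$$\delta_q\varepsilon(k)=\tfrac12\varepsilon(k+q)+\tfrac12\varepsilon(k-q)-\varepsilon(k)=\sum_{r\neq0}\frac{\cos(k\cdot r)\,(1-\cos q\cdot r)}{|r|^{\alpha}}$$

satisfies

$$|\delta_q\varepsilon(k)|\le Cq^2|k|^{\sigma-2}\qquad(k\ne0).\tag{3}$$

For $|q|\le|k|/2$ this follows from Eq. (2), and otherwise from $|\delta_q\varepsilon(k)|\le\varepsilon(q)$.

By the Perron–Frobenius theorem, there is a translation-invariant ground state $\Psi_0$ with fixed particle number and nonnegative amplitudes in the occupation basis. Its density matrix $\rho(r)=\langle b_0^\dagger b_r\rangle$ is even and satisfies $0\le\rho(r)\le1/2$ for $r\not\equiv0$. We denote its Fourier transform by $n(k)\ge0$, and the condensate density by $n_0=n(0)/V$.

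Imprinting a phase profile $\varphi$ gives the state $\exp(i\sum_j\varphi_jb_j^\dagger b_j)\Psi_0$. Its excitation energy is exactly

$$E[\varphi]=\sum_{j,l}J_{jl}\,\rho(r_j-r_l)\,[1-\cos(\varphi_j-\varphi_l)]=V\sum_k\mathcal E(k)|\hat u(k)|^2,\tag{4}$$

where $\hat u(k)=V^{-1}\sum_je^{i\varphi_j-ik\cdot r_j}$ and

$$\mathcal E(k)=\sum_{r\ne0}|r|^{-\alpha}\rho(r)(1-\cos k\cdot r)\le\tfrac12\varepsilon(k).\tag{5}$$

The current-carrying state $\Psi_K$ has $\varphi_j=K\cdot r_j$ and energy $V\mathcal E(K)$. Mean-field theory amounts to replacing $\rho(r)$ by a constant.

## III. METHOD

### A. Reflection positivity

We first check that Eq. (1) is reflection positive across planes between lattice sites. After a spin rotation, both $S^x$ and $S^y$ are real matrices.

The Fourier transform of $(x^2+y^2)^{-\alpha/2}$ in $y$ is proportional to $|q/x|^\nu K_\nu(|qx|)$, with $\nu=(\alpha-1)/2$. Since $z^{-\nu}K_\nu(z)\propto\int_1^\infty e^{-zs}(s^2-1)^{\nu-1/2}ds$, the coupling for $x\ne0$ is a positive mixture of the functions $e^{-t|x|}\cos qy$.

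Take two sites at distances $d$ and $d'$ from a mirror, on opposite sides. The sum over images turns $e^{-t|x|}$ into a positive multiple of $e^{-t(d+d')}+e^{-t(L_x-d-d')}$, which is a positive semidefinite kernel in $(d,d')$. Summing over images in $y$ preserves this property, and the other direction is identical.

We can therefore use two standard consequences [14,15], in their zero-temperature form [16]. Write $(f,g)=\sum_jf_jg_j$, and divide the torus into $L\times L$ blocks $B=1,\dots,R$.

*Gaussian domination.* For $a=x,y$ and every real $f$ with zero sum,

$$\mathcal H\ge2(f,S^a)-(f,\varepsilon^{-1}f),\tag{6}$$

where $\varepsilon^{-1}$ is a Fourier multiplier.

*Chessboard estimate.* Let $O_B$ be the translates of a Hermitian real polynomial in the $S^x,S^y$ of one block, invariant under reflection of that block in $x$. Then, for any number $E$,

$$\mathcal H+\sum_BO_B\ge RE\quad\Longrightarrow\quad\mathcal H+O_B\ge E\ \text{ for each }B.\tag{7}$$

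### B. Infrared bound for excited states

The usual infrared bound concerns equilibrium states. To apply it to currents, we turn it into an operator inequality by a Gaussian version of the IMS localization formula [20].

Let $f_i$ be real functions with zero sum, and fix $a\in\{x,y\}$. The operators $A_i=(f_i,S^a)$ commute. Define $\Gamma_{ii'}=(f_i,\varepsilon^{-1}f_{i'})$. For $\eta,\tau_i>0$, set $v_i=\tau_i/\eta$ and

$$M_\xi=\prod_i(2\pi v_i)^{-1/4}e^{-(A_i-\xi_i)^2/4v_i}.$$

Insert $f=\eta\sum_i\xi_if_i$ in Eq. (6), multiply by $M_\xi$ on both sides, and integrate over $\xi$. The Gaussian moments give

$$\frac1\eta\int M_\xi\mathcal HM_\xi\,d\xi\ \ge\ (2-\eta\|\Gamma\|)\sum_iA_i^2-\sum_i\tau_i\Gamma_{ii}.\tag{8}$$

The integral multiplies each matrix element of $\mathcal H$ by $\exp[-\sum_i(a_i-a_i')^2/8v_i]$, where $a_i,a_i'$ are the eigenvalues of $A_i$ in the two states. It therefore equals the average of $e^{iX}\mathcal He^{-iX}$ with $X=\sum_i\zeta_iA_i$, where the $\zeta_i$ are independent centered Gaussians of variance $\eta/4\tau_i$.

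The operator $e^{iX}$ rotates spin $j$ by a Gaussian angle of variance $\eta\kappa_j/4$, where $\kappa_j=\sum_if_i(j)^2/\tau_i$. Expand each bond of $H$ in its two angles. Odd orders average to zero, and the fourth-order remainder is at most $CJ_{jl}\eta^2\max_j\kappa_j^2$. Hence

$$(2-\eta\|\Gamma\|)\sum_iA_i^2\le\frac{\mathcal H}\eta+\sum_i\left(\frac{[A_i,[H,A_i]]}{8\tau_i}+\tau_i\Gamma_{ii}\right)+C\eta V\max_j\kappa_j^2.\tag{9}$$

If we stop the expansion at second order instead, the integral in Eq. (8) is at most $\mathcal H+C\eta\sum_j\kappa_j$. For any $\lambda\ge\|\Gamma\|$, the choice $\eta=1/\lambda$, $\tau_i=\|f_i\|/\sqrt\lambda$ then gives

$$\sum_iA_i^2\le\lambda\mathcal H+C\sqrt\lambda\sum_i\|f_i\|.\tag{10}$$

### C. A lattice integral

Let $Z=Z(\alpha)=\sum_{r\ne0}|r|^{-\alpha}$, $p(k)=1-\varepsilon(k)/Z$, and $p_+=\max(p,0)$. We need an upper bound on

$$I=\int\frac{d^2k}{(2\pi)^2}\,\frac{p_+}{\sqrt{1-p}}.$$

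By Sec. III A and Poisson summation, the sum $\sum_y(x^2+y^2)^{-\alpha/2}\cos k_yy$ is, for $x\neq 0$, a positive mixture of powers $z^{|x|}$ with $0<z<1$. Moreover,

$$\sum_xz^{|x|}\cos k_xx=\frac{1-z^2}{(1-z)^2+4z\sin^2(k_x/2)}.$$

Thus $p$ is convex and decreasing in $\sin^2(k_x/2)$, and likewise in $\sin^2(k_y/2)$. Summing over sublattices gives the corner values

$$p(\pi,0)=2^{1-\alpha}-2^{-\alpha/2}<0,\qquad p(\pi,\pi)=2^{1-\alpha/2}-1\in(-\tfrac12,0).$$

Monotonicity and bilinear interpolation between the corners yield

$$-\tfrac12\le p(k)\le\cos^2(k_x/2)\cos^2(k_y/2).\tag{11}$$

Let $c_n=4^{-n}\binom{2n}n$. This is both the $n$th Taylor coefficient of $(1-p)^{-1/2}$ and the mean of $\cos^{2n}$. Since $p$ has zero mean, the mean of $p_+$ is half that of $|p|$. Therefore

$$I\le\tfrac12\sqrt{Z(2\alpha)/Z(\alpha)^2}+\sum_{n\ge1}c_nc_{n+1}^2.$$

The ratio under the root increases with $\alpha$, because $Z$ is log-convex. From $Z(\alpha)=4\zeta(\alpha/2)\beta(\alpha/2)$, with $\beta$ the Dirichlet beta function, we have $Z(4)>6.02$ and $Z(8)<4.33$. So the ratio is below $0.12$.

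For the series we use the Wallis-type bound $c_n\le[\pi(n+\frac14)]^{-1/2}$ and convexity of the resulting summand:

$$\sum_{n\ge1}c_nc_{n+1}^2\le\pi^{-3/2}\int_{1/2}^\infty\frac{dx}{(x+\frac54)\sqrt{x+\frac14}}=\frac{2\arctan(2/\sqrt3)}{\pi^{3/2}}<0.308.$$

Altogether,

$$I<0.482.\tag{12}$$

## IV. RESULTS

### A. Condensation at low energies and for $K=0$

Define $G_k=\sum_{a=x,y}S^a_{-k}S^a_k$ with $S_k^a=V^{-1/2}\sum_je^{-ik\cdot r_j}S^a_j$. Let $\mathcal K$ be the set of momenta with $k_y=0$ and $|k_x|<\pi/L$. Outside $\mathcal K$ we have $\varepsilon(k)\ge\varepsilon_0:=cL^{-\sigma}$.

The operator $\hat e=-H/(ZV)$ satisfies

$$\hat e=\frac1V\sum_kp(k)G_k,\qquad\hat e\ge\frac14-\frac{\mathcal H}{ZV}.\tag{13}$$

The inequality follows by using the state polarized along $x$ as a trial state for $E_0$.

We apply Eq. (9), for $a=x$ and $a=y$, to the functions $\sqrt{2p(k)/V}\cos k\cdot r$ and $\sqrt{2p(k)/V}\sin k\cdot r$. We take one pair for each $\pm k\notin\mathcal K$ with $p(k)>0$. For $A=(f,S^x)$,

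$$[A,[H,A]]=\sum_{j,l}J_{jl}\left[(f_j^2+f_l^2)S^y_jS^y_l-2f_jf_lS^z_jS^z_l\right],$$

and similarly with $x\leftrightarrow y$. The double commutators thus contribute $2Zp(k)[\hat e-2\hat e_z(k)]$ per momentum, where

$$\hat e_z(k)=\frac1V\sum_q\frac{p(q+k)+p(q-k)}2\,S^z_{-q}S^z_q\ \ge\ -\frac18.$$

The last step uses Eq. (11) and $V^{-1}\sum_qS^z_{-q}S^z_q=1/4$.

Choose $\tau=Z\sqrt{1-p(k)}/4$ and $\eta=\varepsilon_0/100$. Then $\eta\|\Gamma\|\le0.01$. Also $\kappa_j=4I_L/Z$, where $I_L$ is the Riemann sum for $I$ over $k\notin\mathcal K$, so $I_L\to I$. Equation (9) becomes

$$\frac{1.99}V\sum_{k\notin\mathcal K}p_+(k)G_k\le I_L\left(\hat e+\tfrac34\right)+\frac{CL^\sigma\mathcal H}V+o(1).$$

By Eq. (12), $\vartheta=I_L/1.99<0.244$ for large $L$. Equation (13) and $p\le1$ now give

$$\frac1V\sum_{k\in\mathcal K}G_k\ \ge\ \frac14-\vartheta-\frac{CL^\sigma\mathcal H}V-o(1)\ \ge\ \frac1{200}-\frac{CL^\sigma\mathcal H}V.\tag{14}$$

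Equation (10), applied to a single momentum, gives the complementary bound

$$G_k\le\frac{2\mathcal H}{\varepsilon(k)}+\frac C{\sqrt{\varepsilon(k)}}\qquad(k\ne0).\tag{15}$$

With $b_k=S^x_k-iS^y_k$, the operators $b_k^\dagger b_k+b_{-k}^\dagger b_{-k}$ and $2G_k$ differ by at most 1 in norm. Taking expectations of Eqs. (14) and (15) in $\Psi_0$, we obtain

$$n(k)\le C|k|^{-\sigma/2}\quad(k\ne0),\qquad n_0\ge\tfrac1{250}.\tag{16}$$

In the state $\Psi_k$ the condensate sits at momentum $k$, so $\langle G_k\rangle\ge(n_0V-1)/2$. Equations (15) and (5) then imply

$$c|k|^\sigma\le\mathcal E(k)\le C|k|^\sigma.\tag{17}$$

### B. Linear stability analysis for $K\ne0$

Add to $\varphi_j=K\cdot r_j$ a small modulation with wave vector $q$. The first variation of Eq. (4) vanishes, and the second is a positive multiple of

$$D_K(q)=\delta_q\mathcal E(K)=\sum_{r\ne0}|r|^{-\alpha}\rho(r)\cos(K\cdot r)(1-\cos q\cdot r).$$

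We define $K_{\rm c}$ as the supremum of the $\kappa\ge0$ such that, on all sufficiently large tori, $D_K(q)>0$ for $0<|K|<\kappa$ and all $q\ne0$.

In mean-field theory at half filling, the squared excitation frequency of Ref. [8] is $4Zp(K)D_K(q)$. So $K_{\rm c}$ reduces there to the critical quasi-momentum for dynamical instability.

Expanding $\rho$ in Fourier modes gives

$$D_K(q)=\frac1V\sum_kn(k)\,\delta_q\varepsilon(K+k).$$

By Eqs. (3) and (16), the terms with $k\ne0,-K$ contribute at most

$$\frac{Cq^2}V\sum_k|k|^{-\sigma/2}|K+k|^{\sigma-2}\le\frac{2Cq^2}V\sum_{k\ne0}|k|^{\sigma/2-2}\le C'q^2.$$

For $K=0$ we have $D_0=\mathcal E$, which proves statement 1:

$$\boxed{\ \mathcal E(k)=n_0a_\alpha|k|^\sigma+O(k^2).\ }\tag{18}$$

The error is uniform in $L$. Quantum fluctuations change the coefficient of the nonanalytic term, but they produce no competing term of lower order than $k^2$.

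For $K\ne0$, the term $k=-K$ is nonnegative, so

$$D_K(q)\ge n_0\,\delta_q\varepsilon(K)-Cq^2.\tag{19}$$

**Case $\alpha<3$.** There is $K_0(\alpha)>0$ such that

$$\mathcal E(nK)<n\,\mathcal E(K)\qquad\text{for all integers }n\ge2\text{ and }0<|K|<K_0.\tag{20}$$

Indeed, Eq. (17) gives $\mathcal E(nK)\le Cn^\sigma\mathcal E(K)$. Since $\sigma<1$, this settles all $n$ above some $n_*(\alpha)$. For the remaining $n$, Eq. (18) gives

$$n\mathcal E(K)-\mathcal E(nK)\ge n_0a_\alpha(n-n^\sigma)|K|^\sigma-Cn^2K^2,$$

which is positive for small $K$. The case $n=2$ of Eq. (20) says that $D_K(K)<0$.

**Case $\alpha>3$.** The Hessian of $|k|^\sigma$ is at least $\sigma\Delta|k|^{\Delta-1}$. For $|K|+|q|\le1$, Eqs. (2) and (19) therefore give

$$D_K(q)\ge q^2\left[c\Delta(|K|+|q|)^{\Delta-1}-C\right].$$

This is positive when $|K|+|q|<\kappa_*:=\min\{1,(c\Delta/C)^{1/(1-\Delta)}\}$.

For $|q|\ge\kappa_*/2$ we use $\rho\ge0$, which implies $D_K(q)\ge\mathcal E(q)-2\mathcal E(K)$. By Eq. (17), this is positive when $|K|\le c\kappa_*$. Since $\Delta^{1/(1-\Delta)}/\Delta\to1$ as $\Delta\to0$, we conclude that

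$$\boxed{\ K_{\rm c}=0\quad(2<\alpha<3),\qquad K_{\rm c}\ge c\,(\alpha-3)\quad(3<\alpha<4).\ }\tag{21}$$

Near $\alpha=3$, the lower bound has the same leading order as the mean-field scaling of Ref. [8].

### C. Energy barrier against unwinding

We next consider finite deformations. Let the current flow along $x$, with $K=2\pi w/L_x\in(0,\pi]$ and integer winding $w$. Define

$$\mathcal B=\inf_{\rm paths}\ \max_{\varphi\in{\rm path}}E[\varphi]-V\mathcal E(K),$$

where the infimum is over continuous paths of phase profiles from $Kx_j$ to a profile that is constant modulo $2\pi$. Every such path leads from $\Psi_K$ to the ground state.

**Case $\alpha<3$.** Let $M$ be the order of the root of unity $e^{iK}$. Set $z_j=e^{i(Kx_j+\theta)}$, with $\theta$ chosen so that $(-z_j)^M=-1$ for all $j$. Consider the path

$$e^{i\varphi_j}=u_s(x_j)=\frac{z_j+s}{1+sz_j},\qquad0\le s\le1.$$

No $z_j$ equals $-1$, so the path is continuous and ends at $u_1=1$. Summing the geometric series gives

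$$u_s=s+\frac{1-s^2}{1+s^M}\sum_{n=1}^M(-s)^{n-1}z^n.\tag{22}$$

The term $n=M$ has zero momentum. For $1\le n<M$, the weight of momentum $nK$ is at most $P_n=(1-s^2)^2s^{2n-2}$. These numbers obey

$$\sum_{n\ge1}nP_n=1,\qquad\sum_{n\ge1}n^2P_n=\frac{1+s^2}{1-s^2}.$$

For $0<K<K_0$ and $0<s<1$, Eqs. (4) and (20) yield

$$E[\varphi]\le V\sum_{n\ge1}P_n\,\mathcal E(nK)<V\mathcal E(K).$$

The whole path lies below its starting energy, so $\mathcal B=0$. This holds for any $w$, and hence also at fixed $K$ in the thermodynamic limit.

**Case $\alpha=3$.** Fix $w$, and let the constants in this case depend on $R$ and $w$. Equation (18) implies

$$\mathcal E(k)\le\left(n_0a_3|k_x|+Ck_x^2\right)+C|k_y|.$$

By Parseval's identity, this bounds $E[\varphi]$ by a sum of row energies and a sum of column energies.

We give each row its own value of $s$. First we raise $s$ from $0$ to $1-\delta$ in all rows together. Then we raise it from $1-\delta$ to $1$ in one row after another.

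By the moments of $P_n$ and $k_x^2\le\pi|k_x|$, a row with parameter $s$ contributes at most

$$L_xn_0a_3K+CL_x\min\{K^2/(1-s),\,K\}.$$

Finished rows contribute nothing, and at most one unfinished row has $s>1-\delta$. Since $VK^2$ and $L_xK$ are bounded, the rows contribute at most $V\mathcal E(K)+C/\delta$ in total.

The columns contribute only in the second stage. In each column, $e^{i\varphi}-1$ is then a combination of the indicator functions of an interval and of a point, with coefficients $u_{1-\delta}(x)-1$ and $u_s(x)-1$. Each indicator has column energy at most $C\ln L$. By Eq. (22), the mean of $u_s$ is real and at least $s$, so

$$\sum_x|u_s(x)-1|^2\le2L_x(1-s)\le2L_x\delta.$$

Therefore $\mathcal B\le C(\delta^{-1}+\delta L\ln L)$, and we choose $\delta=(L\ln L)^{-1/2}$.

**Case $\alpha>3$.** Introduce

$$g=R(KL)^\sigma=(2\pi w)^\sigma R^{\,3-\alpha}.\tag{23}$$

By Eq. (17), $V\mathcal E(K)\le Cg\,L^{4-\alpha}$. For a given $w\ge1$, the parameter $g$ can be made small by increasing $R$ if and only if $\alpha>3$. Assume that $g\le g_0(\alpha)$ with $g_0$ small, so that in particular $KL<1$.

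Let $v_B$ be the average of $e^{i\varphi_j}$ over block $B$. The closed polygon $v_1,\dots,v_R$ winds $w$ times around the origin at the start of any path, and zero times at the end. At some point of the path, an edge must therefore contain the origin, and then $|v_B+v_{B+1}|\le1$. On the union $U$ of these two blocks,

$$\sum_{j,l\in U}[1-\cos(\varphi_j-\varphi_l)]=4L^4-L^4|v_B+v_{B+1}|^2\ge3L^4.$$

All terms of Eq. (4) are nonnegative, and $J_{jl}\ge cL^{-\alpha}$ for distinct sites of $U$. By Eq. (16), the matrix $\rho(r_j-r_l)-n_0$ has norm at most $CL_x^{\sigma/2}$. Hence

$$E[\varphi]\ge cL^{-\alpha}\left(3n_0L^4-CL_x^{\sigma/2}L^2\right)\ge c'L^{4-\alpha}.$$

For small $g_0$, this is more than twice the initial energy. The three cases together read

$$\boxed{\begin{aligned}&\mathcal B=0&&(2<\alpha<3,\ K<K_0),\\&\mathcal B=O(\sqrt{L\ln L})&&(\alpha=3,\ w\text{ fixed}),\\&\mathcal B\ge cL^{4-\alpha}&&(3<\alpha<4,\ g\le g_0).\end{aligned}}\tag{24}$$

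### D. Lifetime of the current-carrying state

The barrier in Eq. (24) concerns phase-imprinted states only. We now show that for $\alpha>3$ the exact dynamics finds no way around it.

**Winding number as an observable.** Define

$$u_B=L^{-2}\sum_{j\in B}\left[b_j+(-1)^{y_j}b_j^\dagger\right]=A_B^x-iA_B^y.$$

Here $A^x_B$ is the average of $S^x$ over the even rows of $B$, and $A_B^y$ is the average of $S^y$ over the odd rows. All these operators commute. They are diagonal in the product basis that measures $S^x$ on even rows and $S^y$ on odd rows. Measurements in site-dependent bases are available in Rydberg arrays [21].

**Operator bounds.** We first prove that, with $m^2=10^{-3}$,

$$m^2-|u_B|^2\le CL^{\sigma-2}\mathcal H,\qquad|u_{B+1}-u_B|^2\le CL^{\sigma-2}\mathcal H+o(1).\tag{25}$$

Write $A^a_B=(f^a_B,S^a)$. For fixed $a$, the $f_B^a$ are orthogonal with squared norm $2/L^2$. Split $A_B^a=A_B^{a<}+A_B^{a>}$ into momenta inside and outside $\mathcal K$. For the outer parts $\|\Gamma\|\le CL^{\sigma-2}$, so Eq. (10) gives

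$$\sum_B(A_B^{a>})^2\le CL^{\sigma-2}\mathcal H+o(1).$$

The momenta in $\mathcal K$ are distinct modulo $2\pi/L$, and the block form factor has modulus at least $2/\pi$ on $\mathcal K$. Thus

$$\sum_{a,B}(A_B^{a<})^2\ge\frac4{\pi^2}\frac RV\sum_{k\in\mathcal K}G_k.$$

Combining these with $A^2\ge\frac12(A^<)^2-(A^>)^2$ and Eq. (14), we find

$$\sum_B|u_B|^2\ge Rm^2-CL^{\sigma-2}\mathcal H.$$

The chessboard estimate (7) with $O_B=C^{-1}L^{2-\sigma}|u_B|^2$ turns this into the first bound of Eq. (25).

For the second bound, take $f=f^a_{B+1}-f^a_B$. It has zero sum, and $|\sum_jf_je^{ik\cdot r_j}|\le|k|L$ on $\mathcal K$. Hence

$$(f,\varepsilon^{-1}f)\le CL^{\sigma-2}+\frac1V\sum_{k\in\mathcal K\setminus\{0\}}\frac{(kL)^2}{\varepsilon(k)}\le C'L^{\sigma-2},$$

and Eq. (10) applies.

Let $X$ denote any of the $2R$ left-hand sides in Eq. (25), and put $h=m^2/8$. We call a measurement outcome *regular* if every $X<3h$. Then $|u_B|^2>5h$ and $|u_{B+1}-u_B|^2<3h$. The polygon $u_1,\dots,u_R$ therefore stays a fixed distance from the origin and has a winding number. Let $\mathsf P_w$ project onto the regular outcomes with winding number $w$.

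**Tunneling estimate.** We use exponential weights in the manner of Combes and Thomas [22], as in the bottleneck arguments of Refs. [11,13].

Fix one $X$. It is bounded, depends on at most two blocks, and changes by at most $C/L^2$ under a spin flip. Let $F=C_1L^{2-\sigma}\mathbf 1_{X<h}$. For a large enough constant $C_1$, Eq. (25) gives

$$H':=\mathcal H+F\ge2W,\qquad W=c_1L^{2-\sigma},$$

with a constant $c_1>0$ that is independent of $R$.

Put $\Theta=c_2L^{2-\sigma/2}(X-h)_+$. In the measurement basis, the Hermitian part of $e^\Theta H'e^{-\Theta}$ has entries $H'_{\omega\omega'}\cosh(\Theta_\omega-\Theta_{\omega'})$. Each term of $H$ flips at most two spins, so it changes $\Theta$ by at most $Cc_2L^{-\sigma/2}$. The terms that touch the two blocks have total strength at most $CL^2$.

By the row-sum bound, this Hermitian part differs from $H'$ by at most $Cc_2^2L^{2-\sigma}$ in norm. For small $c_2$ the difference is below $W/2$, and then

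$$\|e^\Theta e^{-sH'}e^{-\Theta}\|\le e^{-3Ws/2}\qquad(s\ge0).$$

Let $\Pi$ be the spectral projector onto $\mathcal H\le W$. Differentiating $e^{-sH'}\Pi e^{s\mathcal H}$ in $s$ shows that

$$\Pi=\int_0^\infty e^{-sH'}F\,\Pi\,e^{s\mathcal H}\,ds.$$

Since $e^\Theta F=F$, it follows that $\|e^\Theta\Pi\|\le2\|F\|/W\le C$. If $Q$ projects onto the outcomes in which some $X\ge2h$, then

$$\|Q\Pi\|\le CR\exp(-cL^{3-\alpha/2}).\tag{26}$$

Flipping two spins in an outcome with every $X<2h$ leaves it regular and preserves its winding number. Thus $[H,\mathsf P_w](1-Q)=0$. Using $\|H\|\le CV$, Eq. (26), and Duhamel's formula, we obtain

$$\big\|[e^{-iHt},\mathsf P_w]\,\Pi\big\|\le|t|\exp(-cL^{3-\alpha/2}).\tag{27}$$

The winding number is thus almost conserved on the entire subspace of excitation energies below $W$.

**The imprinted state.** It remains to place $\Psi_K$ in this subspace and in the sector $w$. Markov's inequality gives

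$$\|(1-\Pi)\Psi_K\|^2\le V\mathcal E(K)/W\le Cg.$$

This is the only step that needs $\alpha>3$, since it is useful only for small $g$. Together with Eq. (26), it shows that the outcome is regular with probability at least $1-Cg-o(1)$.

Next consider $Y_B=u_{B+1}-e^{iKL}u_B$. Conjugation by the imprinting operator replaces $b_j$ by $e^{iKx_j}b_j$. The resulting coefficients of the $b_j$ sum to zero because of the factor $e^{iKL}$. Those of the $b_j^\dagger$ sum to zero because of $(-1)^{y_j}$.

Both coefficient vectors have norm at most $C/L$. Applying Eq. (10) in $\Psi_0$ with $\lambda=CL_x^\sigma/L^2$ gives $\langle|Y_B|^2\rangle_{\Psi_K}=o(1)$. Outside a set of probability $o(1)$, every regular outcome therefore has $\arg(u_{B+1}/u_B)=KL+o(1)$ for all $B$. Its winding number is $RKL/2\pi=w$.

We conclude that $\|(1-\mathsf P_w)\Psi_K\|\le C\sqrt g+o(1)$. Splitting $\Psi_K$ with $\Pi$ and applying Eq. (27), we arrive, for $3<\alpha<4$ and $g\le g_0$, at

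$$\boxed{\ \big\|\mathsf P_w\,e^{-iHt}\Psi_K\big\|^2\ge1-C(2\pi w)^{\alpha-2}R^{\,3-\alpha}-o(1)\quad\text{for all }|t|\le e^{cL^{3-\alpha/2}}.\ }\tag{28}$$

The loss of order $g$ comes from the preparation. For the normalized state proportional to $\mathsf P_w\Pi\Psi_K$, Eq. (27) shows that the probability of finding anything other than winding $w$ stays below $\exp(-cL^{3-\alpha/2})$ over such times, after reducing $c$.

## V. SUMMARY

We have shown that $\alpha=3$ separates two stability regimes of the full quantum model of hard-core bosons with long-range hopping, as anticipated from mean-field theory in Ref. [8]. Below it, every sufficiently small imprinted current is energetically unstable and unwinds with no barrier. Above it, the critical quasi-momentum against phase modulations is positive. A long torus then supports currents with a barrier of at least $cL^{4-\alpha}$ and a lifetime of at least $\exp(cL^{3-\alpha/2})$.

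The results have the following limits.

- At $\alpha=3$, the Rydberg case, we proved only that the barrier is negligible compared with the energy of the current. Whether $K_{\rm c}$ is exactly zero there, and whether it tends to zero as $\alpha\downarrow3$, depends on the sign of the $O(k^2)$ term in Eq. (18), which we have not determined.
- For $\alpha\le3$ our statements are energetic. They do not give a decay time for the isolated system.
- The lifetime bound requires $R(KL)^{\alpha-2}$ to be small. At fixed $K$ in the thermodynamic limit, we have proved stability only against small phase modulations.
- The proofs use zero chemical potential and periodic images. An open strip has a different long-wavelength dispersion and is not covered.
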